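\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{charter}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theointro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof that almost all non-archimedean\\ Kakeya sets have measure zero}
\author{Claude}
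\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Caruso found an exact formula for the mean volume of the neighbourhoods of a
random Kakeya set over a non-archimedean local field, and deduced that such a
set is almost surely null. We give a one-page proof of his formula, valid for
every such field and in every dimension. The mean volume is the probability
that a random $1$-Lipschitz map has an approximate zero, and this probability
is computed by rescaling.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip

\noindent\hfill\hrulefill\hfill\null

\bigskip

Besicovitch \cite{besicovitch} showed in 1928 that a subset of the plane may
contain a unit segment in every direction and still have measure zero. How
thin such a set can be is the subject of the Kakeya conjecture, and the search
for tractable models has led to replacing $\R$ by other fields. Over finite
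fields, Dvir \cite{dvir} proved that a set containing a line in every
direction has density bounded below in terms of the dimension alone.
Ellenberg, Oberlin and Tao \cite{ellenberg} then drew attention to $\F_q[[t]]$
which, like $\R$, has infinitely many scales. There Besicovitch's phenomenon
reappears: null examples were built by Dummit and Hablicsek \cite{dummit}, and
later by Fraser \cite{fraser} over all non-archimedean local fields. The
dimension is nevertheless always maximal, as Arsovski \cite{arsovski} showed
over $\Q_p$ and Salvatore \cite{salvatore} over $\F_q((t))$.

\medskip

Caruso \cite{caruso} discovered that null examples are the rule. Let $K$ be a
non-archimedean local field, with ring of integers $R$ and residue field of
cardinality $q$, and let $d \geq 2$. Place in $R^d$ one needle in each
direction, the position being a $1$-Lipschitz function of the direction. These
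functions form a compact group, whose Haar measure gives a meaning to the words
``random Kakeya set''.

\begin{theointro}[Caruso; \emph{cf} Corollary~\ref{cor:measure}]
A random Kakeya set in $R^d$ is null with probability $1$.
\end{theointro}

This is a consequence of the main theorem of \cite{caruso}, which is an
identity at each scale.

\begin{theointro}[Caruso; \emph{cf} Theorem~\ref{theo:main} and Corollary~\ref{cor:equiv}]
\label{theointro:main}
Put $u_0 = 1$ and $u_{n+1} = 1 - (1 - u_n/q^{d-1})^{q^{d-1}}$. For $n \geq 1$,
the $q^{-n}$-neighbourhood of a random Kakeya set in $R^d$ has mean volume
$$1 - (1-u_n)^{1 + q^{-1} + \cdots + q^{-(d-1)}}.$$
As $n \to \infty$, this is asymptotic to
$\frac{2\,(q^d-1)}{(q-1)(q^{d-1}-1)} \cdot \frac 1 n$.
\end{theointro}

The original proof, the only one we know of, applies inclusion-exclusion to
all the needles at scale $q^{-n}$. It attaches a height function to each set
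of directions, counts the sets with a given height function, computes the mean
size of each multiple intersection, and finally sums the resulting alternating
series by induction.

The purpose of this note is to prove Theorem~\ref{theointro:main} without any
of these steps. We fix a point and ask whether some needle passes close to it.
Projecting each needle along its own direction, we are left with the question
of whether a random $1$-Lipschitz map in $d-1$ variables, with $d-1$
components, has an approximate zero. The recurrence defining $u_n$ then says
that a ball consists of $q^{d-1}$ smaller balls, which behave independently.
No result of \cite{caruso} is used, and the only tools are the basic
properties of Haar measure.

\medskip

Both halves of the argument have precedents. Fixing a point and reading the
probability that it is covered on a tree is the method of Bateman and Katz
\cite{bateman}, who bounded in this way the area of random sticky Kakeya-type
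sets in the real plane, using percolation estimates of Lyons. Critical
branching processes are also behind the work of Peres and Solomyak
\cite{peres} and of Chang, Shmerkin and Suomala \cite{chang} on projections of
random Cantor sets; Altaf \cite{altaf} applies the former to real Kakeya sets.
On the non-archimedean side, random $1$-Lipschitz maps between balls are, up to
normalization, the local field Brownian motion of Evans \cite{evans,evans2},
who studied its zeros by means of Galton--Watson processes. Our
Proposition~\ref{prop:rec} is an argument of that kind, in the critical case.
What we add is the exact reduction of Caruso's problem to such a question
(Proposition~\ref{prop:zeros}), and the short proof which results.

\bigskip

Section~\ref{sec:results} sets up the model, states the main theorem and draws
its consequences. The reformulation in terms of zeros is carried out in
Section~\ref{sec:zeros} and the proof is completed in Section~\ref{sec:proof}.
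Section~\ref{sec:complements}, on which nothing else depends, describes the
underlying branching process and treats the other Lipschitz constants.

\section{Random Kakeya sets}
\label{sec:results}

The definitions below are those of \cite[\S 1]{caruso}. We fix a complete
discrete valuation field $K$, with ring of integers $R$, uniformizer $\pi$ and
finite residue field $k$ of cardinality $q$, together with an integer
$d \geq 2$. The absolute value is normalized by $|\pi| = q^{-1}$. Vectors are
measured with the sup norm, so that $\Vert x - y \Vert \leq q^{-s}$ means
$x \equiv y \pmod{\pi^s}$. We write $\mu$ for the Haar probability measure on
$R^d$ and set
$$Q = q^{d-1}, \qquad P = 1 + q + \cdots + q^{d-1}.$$

\subsection{The space of directions}

A line $a \in \P^{d-1}(K)$ has a generator $\hat a$ of norm $1$, unique up to a
unit. The \emph{pivot} $\piv(a)$ is the index of the first unit coordinate of
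$\hat a$. Dividing $\hat a$ by this coordinate gives the \emph{canonical}
generator $\can(a)$.

The distance $\dist(a,b)$ is the infimum of $\Vert \hat a - \hat b \Vert$ over
generators of norm $1$. It is equal to $\Vert \can(a) - \can(b) \Vert$. Indeed,
if $\hat a \equiv \hat b \pmod{\pi^s}$ with $s \geq 1$, then the pivots agree
and the pivot coordinates are congruent units, so that
$\can(a) \equiv \can(b) \pmod{\pi^s}$. From now on we identify $a$ with
$\can(a)$ and regard $\P^{d-1}(K)$ as a metric subspace of $R^d$.

\begin{deftn}
A metric space \emph{splits into $M$ cells} if it is the disjoint union of $M$
isometric copies of $\pi R^{d-1}$, any two points in different copies being at
distance $1$.
\end{deftn}

The classes modulo $\pi$ split $R^{d-1}$ into $Q$ cells. They also split
$\P^{d-1}(K)$ into $P$ cells: there is one class for each line of $k^d$, and
the class of $a$ is obtained by adding arbitrary elements of $\pi R$ to the
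$d-1$ coordinates of $a$ other than the pivot. Note that the pivot is constant
on each cell.

\subsection{The probability space}

For a compact metric space $D$, let $\Lip(D,R^e)$ be the set of $1$-Lipschitz
maps $D \to R^e$, with the topology of uniform convergence. It is an additive
group by the ultrametric inequality, and it is compact by the Arzel\`a--Ascoli
theorem. A \emph{random} element of a compact group is always drawn from the
Haar probability measure. We shall use three immediate consequences of the
uniqueness of this measure.
\begin{itemize}
\setlength\itemsep{0pt}
\item[(H1)] The image of a random element under a continuous surjective
homomorphism is random.
\item[(H2)] The components of a random element of a finite product are random
and independent.
\item[(H3)] A random element lies in a given open subgroup of index $i$ with
probability $1/i$. Conditionally on this event, it is a random element of the
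subgroup.
\end{itemize}

The probability space is $\Omega = \Lip(\P^{d-1}(K), R^d)$. The \emph{Kakeya
set} of $f \in \Omega$ is the compact set
$$N(f) = \big\{\, f(a) + ta \;:\; a \in \P^{d-1}(K),\ t \in R \,\big\}
\subset R^d.$$
Its closed $q^{-n}$-neighbourhood is $N_n(f) = N(f) + \pi^n R^d$, and we put
$X_n(f) = \mu(N_n(f))$. As $N_n(f)$ depends only on $f$ modulo $\pi^n$, the
function $X_n$ is locally constant, hence measurable.

\subsection{Mean volume of the neighbourhoods}

\begin{theo}[Caruso]
\label{theo:main}
Let $u_0 = 1$ and $u_{n+1} = 1 - (1 - u_n/Q)^Q$. For every $n \geq 1$,
$$\E[X_n] = 1 - (1-u_n)^{1 + q^{-1} + \cdots + q^{-(d-1)}}.$$
\end{theo}

The proof is given in Sections~\ref{sec:zeros} and~\ref{sec:proof}. We first
derive the two corollaries, essentially as Caruso does.

\begin{cor}
\label{cor:equiv}
As $n \to \infty$, we have
$\displaystyle \E[X_n] \sim \frac{2\,(q^d-1)}{(q-1)(q^{d-1}-1)} \cdot \frac 1 n$.
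\end{cor}

\begin{proof}
Since $Q \geq 2$, we have $0 < 1 - (1-u/Q)^Q < u$ for $0 < u \leq 1$, so $u_n$
decreases to $0$. From $u_{n+1} = u_n - \frac{Q-1}{2Q} u_n^2 + O(u_n^3)$ we get
$\frac 1{u_{n+1}} - \frac 1{u_n} \to \frac{Q-1}{2Q}$, whence
$u_n \sim \frac{2Q}{(Q-1)n}$. The exponent in Theorem~\ref{theo:main} is
$P/Q$, so that $\E[X_n] \sim \frac P Q u_n \sim \frac{2P}{(Q-1)n}$.
\end{proof}

For an arbitrary radius $\varepsilon \in (0,1)$, the $\varepsilon$-neighbourhood
of $N(f)$ is $N_n(f)$ with $n = \lceil |\log_q \varepsilon| \rceil$. The same
asymptotic thus holds for it, with $|\log_q \varepsilon|$ in place of $n$.

\begin{cor}
\label{cor:measure}
For almost every $f \in \Omega$, we have $\mu(N(f)) = 0$.
\end{cor}

\begin{proof}
We have $0 \leq \mu(N(f)) \leq \inf_n X_n(f)$, and this infimum has mean zero
by Corollary~\ref{cor:equiv}.
\end{proof}

\section{Reformulation in terms of zeros}
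\label{sec:zeros}

\begin{deftn}
For a compact metric space $D$ and $n \geq 0$, let $p_n(D)$ be the probability
that a random $g \in \Lip(D, R^{d-1})$ has a \emph{zero modulo $\pi^n$}, that
is, a point $a \in D$ with $g(a) \equiv 0 \pmod{\pi^n}$.
\end{deftn}

\begin{prop}
\label{prop:zeros}
For every $n \geq 1$, we have $\E[X_n] = p_n(\P^{d-1}(K))$.
\end{prop}

\begin{proof}
Adding a constant $x \in R^d$ to $f$ preserves the measure on $\Omega$ and
translates $N_n(f)$ by $x$. Hence $\Pr[x \in N_n(f)]$ does not depend on $x$,
and integrating over $x \in R^d$ gives
$$\E[X_n] = \Pr[0 \in N_n(f)].$$
For a direction $a$ with pivot $j$, put
$$\Phi f(a) = \big( f_i(a) - f_j(a)\, a_i \big)_{i \neq j} \;\in\; R^{d-1}.$$
Since $a_j = 1$, the congruence $f(a) + ta \equiv 0 \pmod{\pi^n}$ forces
$t \equiv -f_j(a)$. It therefore has a solution $t \in R$ if and only if
$\Phi f(a) \equiv 0 \pmod{\pi^n}$. Thus $0 \in N_n(f)$ if and only if $\Phi f$
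has a zero modulo $\pi^n$.

By (H1), it remains to check that $\Phi$ is a continuous homomorphism from
$\Omega$ onto the group $\Lip(\P^{d-1}(K), R^{d-1})$. If
$a \equiv b \pmod{\pi^s}$ with $s \geq 1$, then $a$ and $b$ have the same pivot
and $f(a) \equiv f(b)$, so that $\Phi f(a) \equiv \Phi f(b) \pmod{\pi^s}$. Hence
$\Phi f$ is $1$-Lipschitz. The map $\Phi$ is additive and does not increase the
sup norm, so it is continuous. Finally, given $g$ in the target group, define
$f(a)$ by inserting a $0$ into $g(a)$ at position $\piv(a)$. The pivot being
constant on cells, $f$ is $1$-Lipschitz, and $\Phi f = g$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{prop}
\label{prop:rec}
If $D$ splits into $M$ cells then, for every $n \geq 0$,
$$1 - p_{n+1}(D) = \Big( 1 - \frac{p_n(R^{d-1})}{Q} \Big)^{M}.$$
\end{prop}

\begin{proof}
Since $R^{d-1}$ has diameter $1$, the Lipschitz condition is void for points
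in different cells. The group $\Lip(D,R^{d-1})$ is thus the product of $M$
copies of $\Lip(\pi R^{d-1}, R^{d-1})$, and (H2) gives
$$1 - p_{n+1}(D) = \big( 1 - p_{n+1}(\pi R^{d-1}) \big)^M.$$
A map $g \in \Lip(\pi R^{d-1}, R^{d-1})$ is constant modulo $\pi$, and the
constant can be any of the $Q$ elements of $k^{d-1}$. For $g$ to have a zero
modulo $\pi^{n+1}$, it must lie in the open subgroup of index $Q$ where this
constant is $0$. The rescaling
$$h(y) = \pi^{-1} g(\pi y)$$
is an isomorphism of compact groups from that subgroup onto
$\Lip(R^{d-1},R^{d-1})$, and $g$ has a zero modulo $\pi^{n+1}$ if and only if
$h$ has a zero modulo $\pi^n$. By (H3) and (H1), we obtain
$p_{n+1}(\pi R^{d-1}) = p_n(R^{d-1})/Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Clearly $p_0(R^{d-1}) = 1$. Proposition~\ref{prop:rec} with $D = R^{d-1}$ and
$M = Q$ then shows that $p_n(R^{d-1}) = u_n$ for all $n$. Applying it again
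with $D = \P^{d-1}(K)$ and $M = P$, and using Proposition~\ref{prop:zeros}, we
find
$$1 - \E[X_n] = \Big(1 - \frac{u_{n-1}}{Q}\Big)^{P} = (1-u_n)^{P/Q}.$$
As $P/Q = 1 + q^{-1} + \cdots + q^{-(d-1)}$, the theorem is proved.
\end{proof}

\section{Complements}
\label{sec:complements}

\subsection{The underlying branching process}

For $g \in \Lip(D,R^{d-1})$, let $Z_n$ count the closed balls of radius
$q^{-n}$ in $D$ on which $g$ vanishes modulo $\pi^n$, and put
$G_{n,D}(z) = \E[z^{Z_n}]$. When $D$ splits into $M$ cells, $Z_{n+1}$ is the sum
of the counts on the cells, and the rescaling of Proposition~\ref{prop:rec}
preserves these counts. The same proof therefore gives
$$G_{0,R^{d-1}}(z) = z, \qquad
G_{n+1,D}(z) = \Big( 1 - \frac 1 Q + \frac{G_{n,R^{d-1}}(z)}{Q} \Big)^M.$$
For $D = \P^{d-1}(K)$ and $g = \Phi f$, the variable $Z_n$ is the number of
directions modulo $\pi^n$ whose needle passes within $q^{-n}$ of the origin.
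It is thus distributed as the $n$-th generation of a Galton--Watson process
whose offspring law is $\mathrm{Bin}(P,1/Q)$ at the root and the critical law
$\mathrm{Bin}(Q,1/Q)$ elsewhere. In this language, Corollary~\ref{cor:equiv} is
an instance of Kolmogorov's estimate for the survival probability
\cite[Ch.~I, \S 9]{athreya}, and the alternating sum of \cite{caruso} is the
expansion $\Pr[Z_n > 0] = \sum_{s \geq 1} (-1)^{s+1}\, \E \binom{Z_n}{s}$.

\subsection{Other Lipschitz constants}

A remark in \cite[\S 1.3]{caruso} leaves the case of $r$-Lipschitz maps to the
reader and predicts a similar behaviour. This turns out to be correct exactly
when $r \geq 1$. Nonzero distances being powers of $q$, we may assume that
$r = q^s$ with $s \in \Z$.

\begin{prop}
Replace $\Omega$ by the group of $q^s$-Lipschitz maps $\P^{d-1}(K) \to R^d$.
\begin{itemize}
\setlength\itemsep{0pt}
\item[(a)] If $s \geq 0$, then $\E[X_n] = 1 - (1-u_n)^{PQ^{s-1}}$ for all
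$n \geq 1$, and $N(f)$ is almost surely null.
\item[(b)] If $s < 0$, then $\mu(N(f)) \geq 1 - q^{-d}$ for every $f$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{(a)}~The maps in question are the $1$-Lipschitz maps for the distance
$\min(1, q^s \dist)$. As this distance is at least $\dist$, the proof of
Proposition~\ref{prop:zeros} applies to it unchanged. The classes modulo
$\pi^{s+1}$ now split $\P^{d-1}(K)$ into $PQ^s$ cells. We conclude as before,
with $M = PQ^s$.

\smallskip

\noindent
\emph{(b)}~Here $f$ is constant modulo $\pi$, so after a translation we may
assume that it takes its values in $\pi R^d$. Let $\Vert x \Vert = 1$. Then
$x - f(a)$ has norm $1$ for every $a$, and the map sending $a$ to the line
generated by $x - f(a)$ is a contraction of the compact space $\P^{d-1}(K)$. At
its fixed point we have $x - f(a) = ta$ with $|t| = 1$, so that $x \in N(f)$.
Hence $N(f)$ contains the unit sphere, which has measure $1 - q^{-d}$.
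\end{proof}

\end{document}
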